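\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\widehat}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}

\title[Casson--Lin invariants and the linking number]
{The $SU(N)$ Casson--Lin invariants of links and the linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

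\begin{document}

\begin{abstract}
Harper and Saveliev showed that a signed count of projective $SU(2)$
representations of a two-component link group gives the linking number. Boden
and Harper extended the count to an invariant $h_{N,a}(L)$, defined for every
$N\ge 2$ and every $n$-component link $L\subset S^3$ with allowable labels
$a\in(\Z/N)^n$. We compute all of these invariants. If exactly two labels are
non-zero then $h_{N,a}(L)=(N!)^{n-2}(-\lk)^{N-1}$, where $\lk$ is the linking
number of the two corresponding components. In all other cases $h_{N,a}(L)=0$.
We also define and compute the invariant, up to sign, for links in an arbitrary
closed oriented $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}
Casson's invariant counts the irreducible $SU(2)$ representations of the
fundamental group of a homology sphere by intersecting two halves of a Heegaard
splitting in the representation variety of a surface. Lin \cite{Lin} carried out
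a similar count for knots, with braids in place of Heegaard splittings and with
trace-free meridians, and obtained half the knot signature. Counts of this kind
for links are related to multivariable signatures; see B\'enard and Conway
\cite{BC} and Liu and Saveliev \cite{LS}.

Harper and Saveliev \cite{HS1} took a different route and counted
\emph{projective} $SU(2)$ representations of the group of a two-component link
$L=\ell_1\cup\ell_2$ in $S^3$. They proved that the count equals
$\pm\lk(\ell_1,\ell_2)$. Boden and Herald \cite{BHe} later showed that the sign
is minus.

Reducible representations are the usual obstacle to passing from $SU(2)$ to
$SU(N)$, but the projective count avoids them. Boden and Harper \cite{BH} used
this to define an integer $h_{N,a}(L)$ for every $N\ge2$ and every oriented link
$L=\ell_1\cup\ldots\cup\ell_n$ in $S^3$. It depends on labels
$a_1,\ldots,a_n\in\Z/N$, which must be \emph{allowable}: they add up to zero and
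generate $\Z/N$. In particular, at least two labels are non-zero. Boden and
Harper computed $h_{N,a}$ for the Hopf link and for chain links, and proved a
vanishing result for split links. They raised the questions of relating
$h_{N,a}$ to classical link invariants and of extending it to homology spheres.
To the best of our recollection, they also conjectured the two-component case of
the following formula, up to sign.

\begin{theorem1}
Let $N\ge 2$, and let $L=\ell_1\cup\ldots\cup\ell_n$ be an oriented link in $S^3$
with allowable labels $a$. If $a_i$ and $a_j$ are the only non-zero labels then
\[
h_{N,a}(L)\;=\;(N!)^{n-2}\,\big(-\lk(\ell_i,\ell_j)\big)^{N-1}.
\]
If three or more labels are non-zero then $h_{N,a}(L)=0$.
\end{theorem1}

In Section \ref{S:def} we define a count $h(M,L)$, up to sign, for a link with
allowable labels in any closed connected oriented $3$-manifold $M$. The meridian
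of $\ell_j$ may be sent to any conjugacy class $C_j\subset SU(N)$ that is
invariant under multiplication by $e^{2\pi i a_j/N}$; no other class can occur.
For $M=S^3$ and the classes used in \cite{BH}, this count is $\pm h_{N,a}(L)$.

\begin{theorem2}
If $a_1$ and $a_2$ are the only non-zero labels then
\[
h(M,L)\;=\;\pm\,\big|H_1(M-\ell_2;\Z)/[\ell_1]\big|^{N-1}\;
\prod_{j=3}^n\chi(C_j),
\]
where the order of an infinite group is taken to be zero. If three or more
labels are non-zero then $h(M,L)=0$. In particular, $|h(M,L)|$ does not depend on
the choices made in its definition.
\end{theorem2}

When $M$ is an integral homology sphere, the order in this formula is
$|\lk(\ell_1,\ell_2)|$.

Our proofs use no crossing changes. When two labels are non-zero, we reduce the
count to the degree of a word map, which is given by a classical formula of
Gerstenhaber and Rothaus \cite{GR}. The vanishing statement takes more work,
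because it can happen that no label, and no sum of distinct labels, is prime to
$N$; an example is $N=30$ and $a=(2,3,25)$. We show that one of the two
submanifolds being intersected is rationally null-homologous in the moduli space
of stable bundles on the Heegaard surface. Stable bundles were used to compute
higher rank Casson type invariants of knots by Frohman and Nicas \cite{FN}. Our
null-homology passes through a minimally unstable bundle on an elliptic curve, a
device we borrow from Friedman and Morgan \cite{FM}.

For $N=2$ there are parallel results in gauge theory. Harper and Saveliev
\cite{HS2} treated two-component links in homology spheres. Daemi and Scaduto
\cite[Theorem 1.21]{DS} computed the Euler characteristic of the $SU(2)$ singular
instanton homology of any admissible link in an integral homology sphere. Their
answer, $\pm 2^{n-2}\lk$ or zero, agrees with the case $N=2$ of Theorem 2. One
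expects our formulas to give the Euler characteristics of the corresponding
$SU(N)$ groups of Kronheimer and Mrowka \cite{KM} as well. We do not prove such
an identification here.


\section{Braids and representations}
Throughout, $G=SU(N)$, $\bar G=PU(N)$, $\g$ is their Lie algebra, and
$\omega=e^{2\pi i/N}$. We write $[X,Y]=XYX^{-1}Y^{-1}$. Homology and cohomology
of representation spaces are taken with rational coefficients.

\subsection{Irreducibility}
A tuple of matrices in $G$ is \emph{irreducible} if the matrices have no common
invariant subspace other than $0$ and $\C^N$. Given a conjugation invariant set
$Z$ of tuples, we denote its irreducible part by $Z^*$. The group $\bar G$ acts
freely on $Z^*$, and we let $\w Z=Z^*/\bar G$. We will use the standard fact that
the map $G^{2g}\to G$ given by $\prod_j\,[X_j,Y_j]$ is a submersion at every
irreducible tuple.

The next observation is essentially the one made in \cite[Section 2]{BH}.

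\begin{lemma}\label{L:irr}
If $[X_j,Y_j]=\omega^{a_j}$ for all $j$ and the $a_j$ generate $\Z/N$, then the
tuple of all $X_j$ and $Y_j$ is irreducible.
\end{lemma}

\begin{proof}
Taking determinants on an invariant subspace of dimension $r$ gives
$\omega^{ra_j}=1$ for all $j$. Hence $N$ divides $r$.
\end{proof}

\subsection{The invariant $h_{N,a}$}\label{S:BH}
We recall the definition from \cite{BH}. The braid group on $k$ strands acts on
$G^k$, with $\sigma_i$ replacing $(X_i,X_{i+1})$ by
$(X_{i+1},X_{i+1}^{-1}X_iX_{i+1})$. A braid $\sigma$ with permutation
$\bar\sigma$ preserves the product $\mu(X)=X_1\cdots X_k$, and
\begin{equation}\label{E:words}
\sigma(X)_i=w_i(X)\,X_{\bar\sigma(i)}\,w_i(X)^{-1}
\end{equation}
for some words $w_i$. Suppose that $L$ is the closure of $\sigma$. Choose central
elements $\ep_1,\ldots,\ep_k$ whose product over the cycle of $\bar\sigma$
corresponding to $\ell_j$ is $\omega^{a_j}$, and put
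$\ep\sigma(X)_i=\ep_i\,\sigma(X)_i$.

Let $C_*$ be the conjugacy class with characteristic polynomial $t^N+(-1)^N$. It
is the only class invariant under multiplication by $\omega$. It is a full flag
manifold, so its dimension is even and $\chi(C_*)=N!$. Let $Q_k=C_*^k$ and
\[
H_k=\{(X,Y)\in Q_k\times Q_k\mid \mu(X)=\mu(Y)\}.
\]
The map $\mu(X)\mu(Y)^{-1}$ is a submersion on $Q_k\times Q_k$ at the points of
$H_k^*$, so $H_k^*$ is a manifold. The diagonal $\Delta_k$ and the graph
$\Gamma_{\ep\sigma}$ lie in $H_k$, and their intersection consists of
irreducibles. Orient both of them by projecting to the first factor, and orient
$H_k^*$ and all the quotients by the base--fiber rule, as in \cite{BHe}. Then
\[
h_{N,a}(L)=\langle\,\w\Delta_k,\w\Gamma_{\ep\sigma}\,\rangle_{\w H_k}.
\]
The main theorem of \cite{BH} says that this integer depends only on $N$ and the
labeled oriented link. For $N=n=2$ it is the invariant of \cite{HS1}.

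\subsection{Projectively commuting pairs}\label{S:pairs}
Given $a\in\Z/N$ and a conjugacy class $C\subset G$ with $\omega^aC=C$, let
\[
P(C,a)=\{(X,Y)\in C\times G\mid [X,Y]=\omega^a\}.
\]
This is a fiber bundle over the simply connected manifold $C$. Its fiber over $X$
is a coset of the centralizer of $X$, which is connected. Thus $P(C,a)$ is a
closed connected orientable manifold of dimension $\dim G$.

Let $m$ be the order of $a$, and let $d=N/m$. Choose $A,B\in SU(m)$ with
$[A,B]=\omega^a I_m$. This pair is irreducible, and the spectrum of $A$ is a
coset of the group of $m$-th roots of unity. The spectrum of a matrix in $C$ is a
union of $d$ such cosets. Therefore $C$ contains a block diagonal matrix
\[
X_0=\alpha_1A\oplus\ldots\oplus\alpha_dA,\qquad \alpha_i\in U(1),\quad
(\alpha_1\cdots\alpha_d)^m=1.
\]
Let $S=\{\beta\in U(1)^d\mid\beta_1\cdots\beta_d=1\}$ and
$Y_\beta=\beta_1B\oplus\ldots\oplus\beta_dB$. Let $\bar S\subset\bar G$ be the
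$(d-1)$-dimensional torus of matrices that are scalar on each block.

\begin{lemma}\label{L:weyl}
The equivariant map $q:\bar G/\bar S\times S\to P(C,a)$ given by
$q(\gamma,\beta)=\gamma\,(X_0,Y_\beta)\,\gamma^{-1}$ has non-zero degree. If $a$
is prime to $N$ then $P(C,a)$ is a single free $\bar G$-orbit, and it contains all
solutions of $[X,Y]=\omega^a$.
\end{lemma}

\begin{proof}
We follow the proof of the Weyl integration formula. Let $Z$ be the centralizer
of $X_0$. Let $\mathfrak z$ and $\mathfrak s$ be the Lie algebras of $Z$ and
$\bar S$. The map $q$ is a map of bundles over $C$, and over $X_0$ it is given by
$(z,\beta)\mapsto zY_\beta z^{-1}$. With suitable orientations, its Jacobian is a
positive multiple of $\det(1-\Ad Y_\beta)$ computed on $\mathfrak z/\mathfrak s$.
This determinant is non-negative because $\Ad Y_\beta$ is orthogonal. If the
numbers $\beta_i^m$ are distinct, the $d$ irreducible summands of $(X_0,Y_\beta)$
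are pairwise non-isomorphic. The common centralizer of $X_0$ and $Y_\beta$ then
has Lie algebra $\mathfrak s$, and the determinant is positive. Hence
$\deg q\ne0$.

If $a$ is prime to $N$ then $d=1$, and $q:\bar G\to P(C,a)$ is onto. The action is
free by Lemma \ref{L:irr}. Finally, $[X,Y]=\omega^a$ forces $X\in C_*=C$.
\end{proof}

\begin{lemma}\label{L:zero}
In $H_*(G\times G)$, one has $[P(C,0)]=\pm\chi(C)\,[\{1\}\times G]$.
\end{lemma}

\begin{proof}
The ring $H^*(G)$ is generated by classes of odd degree, and $C$ has no odd
cohomology. So the classes of positive degree coming from the first factor vanish
on $P(C,0)$, and it remains to find the degree of the second projection. Write
$P(C,0)=G\times_ZZ$, so that this projection is
$(\gamma,z)\mapsto\gamma z\gamma^{-1}$. Its Jacobian is $\det(1-\Ad z)$ on
$\g/\mathfrak z$, which is non-negative. The preimages of a regular element of a
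maximal torus are the fixed points of that torus on $C$. There are $\chi(C)$ of
them, and the Jacobian is positive at each one.
\end{proof}


\section{Definition of $h(M,L)$}\label{S:def}
Let $L=\ell_1\cup\ldots\cup\ell_n$ be an oriented link in a closed connected
oriented $3$-manifold $M$. Fix allowable labels $a_j$ and conjugacy classes $C_j$
with $\omega^{a_j}C_j=C_j$.

\subsection{Heegaard splittings}\label{S:heeg}
Split the exterior of $L$ along a surface $\Sigma$ of genus $g$ into a handlebody
$U$ and a compression body $W$. The latter is a boundary connected sum of collars
of the $n$ boundary tori and of $g-n$ solid tori. Accordingly,
\[
\pi_1\Sigma=\big\langle\,x_1,y_1,\ldots,x_g,y_g\;\big|\;
[x_1,y_1]\cdots[x_g,y_g]=1\,\big\rangle,
\]
where $x_j$ and $y_j$ represent a meridian and a longitude of $\ell_j$ for
$j\le n$, and $x_j$ bounds a disk in $W$ for $j>n$. The kernel $K$ of
$\pi_1\Sigma\to\pi_1W$ is normally generated by the $[x_j,y_j]$ with $j\le n$ and
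the $x_j$ with $j>n$.

For $j>n$, let $a_j=0$ and let $C_j$ consist of one arbitrarily chosen central
element. Write $P_j=P(C_j,a_j)$ for all $j$.

\subsection{The definition}
The space $R=\Hom(\pi_1\Sigma,G)\subset G^{2g}$ contains the subsets
\[
\W=P_1\times\ldots\times P_g\qquad\text{and}\qquad \U=\Hom(\pi_1U,G)\cong G^g.
\]
A point of $\W\cap\U$ is a representation of $\pi_1U$ that takes prescribed
central values on the attaching circles of the $2$-handles of the exterior, and
sends the meridians to the classes $C_j$. In other words, it is a projective
representation of $\pi_1(M-L)$ with a fixed cellular $2$-cocycle. As the central
elements chosen for $j>n$ vary, this cocycle represents every class in
$H^2(M-L;\Z/N)$ with the given values on the boundary tori.

The space $\w R$ is a connected orientable manifold of dimension $(2g-2)\dim G$,
and $\w\U$ is a properly embedded orientable submanifold of half that dimension.
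By Lemma \ref{L:irr}, the set $\W$ contains no reducibles. So $\w\W$ is a
\emph{closed} connected orientable submanifold, also of half the dimension. After
choosing orientations, we define
\[
h(M,L)=\langle\,\w\W,\w\U\,\rangle_{\w R}.
\]
This number depends on $\w\W$ only through its class in $H_*(\w R)$.

\subsection{Comparison with braids}\label{S:compare}
Let $L\subset S^3$ be the closure of a $k$-strand braid $\sigma$. The exterior $U$
of the braid in $D^2\times[0,1]$ is a handlebody of genus $k$. Its boundary
$\Sigma$ is a $2k$-holed sphere with $k$ tubes attached. Let $u_i$ and $v_i$ be
the meridians at the two ends of the braid, and let $z_i$ be loops running along
the tubes. Then
\[
\pi_1\Sigma=\langle\,u_1,z_1,\ldots,u_k,z_k\mid u_1\cdots u_k=v_1\cdots v_k\,
\rangle,\qquad v_i=z_i\,u_{\bar\sigma(i)}\,z_i^{-1}.
\]
The group $\pi_1U$ is free on the $u_i$, and $z_i$ maps to a word $w_i$ as in
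\eqref{E:words}. Closing the braid attaches a compression body $W$, for which $K$
is normally generated by the $u_iv_i^{-1}$.

The pair $(\Sigma,W)$ depends only on $\bar\sigma$. We choose the generators
$x_j,y_j$ once for all braids with this permutation. Let $X_i$ and $Z_i$ denote
the images of $u_i$ and $z_i$ under a representation. Then
$\U=\{Z_i=w_i(X)\text{ for all }i\}$, and we orient it by the coordinates
$X\in G^k$. Consider the non-empty subset of $R$ given by
\begin{equation}\label{E:W}
\W=\{(X,Z)\in Q_k\times G^k\mid X_i=\ep_i\,Z_iX_{\bar\sigma(i)}Z_i^{-1}
\text{ for all } i\}.
\end{equation}

We claim that it has the form $P_1\times\ldots\times P_k$. The equations in
\eqref{E:W} prescribe central values on a set of normal generators of $K$. They
therefore prescribe the whole restriction to $K$, and are equivalent to
prescribing central values on the normal generators from Section \ref{S:heeg}.
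Given this, the condition $X\in Q_k$ says that $x_1,\ldots,x_n$ are sent to $C_*$.
Composing the equations along the $j$-th cycle gives
$X_i=\omega^{a_j}\Lambda X_i\Lambda^{-1}$, where $\Lambda$ is the image of a
longitude. So the value on $[x_j,y_j]$ is $\omega^{\pm a_j}$. These signs will not
matter, since they do not affect which labels are zero or the subgroup that the
labels generate.

\begin{proposition}\label{P:compare}
With $\W$ as in \eqref{E:W}, one has
$h_{N,a}(L)=\pm\langle\,\w\W,\w\U\,\rangle_{\w R}$. The sign is the same for all
braids with a given permutation and a given $\ep$.
\end{proposition}

\begin{proof}
Let $O\subset R$ be the open set on which the tuple $X$ is irreducible. It
contains $\W\cap\U$, because on $\U$ the $Z_i$ are words in $X$. Let
$\mathcal C=O\cap(Q_k\times G^k)$. The formula
\[
(X,Z)\mapsto(X,Y),\qquad Y_i=\ep_i\,Z_iX_{\bar\sigma(i)}Z_i^{-1},
\]
defines a fiber bundle $Q_k\times G^k\to Q_k\times Q_k$ whose fibers are tori.
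Since $\ep_1\cdots\ep_k=1$, the set $\mathcal C$ is the restriction of this bundle
to the open subset of $H^*_k$ on which $X$ is irreducible. The submersion property
recalled in Section \ref{S:BH} shows that $O$ and $Q_k\times G^k$ meet
transversally in $G^{2k}$.

The submanifold $\U$ is transverse to $\mathcal C$ in $O$, because $X$ is a
coordinate on $\U$. The intersection $\U\cap\mathcal C$ projects
diffeomorphically onto $\Gamma^*_{\ep\sigma}$. The submanifold $\W\cap O$ is the
full preimage of $\Delta_k^*$ in $\mathcal C$. Consequently,
\[
\langle\,\w\W,\w\U\,\rangle_{\w R}
=\pm\langle\,\w\W,\w\U\cap\w{\mathcal C}\,\rangle_{\w{\mathcal C}}
=\pm\langle\,\w\Delta_k,\w\Gamma_{\ep\sigma}\,\rangle_{\w H_k}.
\]
The manifolds $O$, $\mathcal C$ and $\W$, the bundle projection, and their
orientations involve only $\bar\sigma$ and $\ep$. Both $\U$ and
$\Gamma_{\ep\sigma}$ are oriented by the coordinate $X$. So the signs do not
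depend on $\sigma$ in any other way.
\end{proof}


\section{The invariant $h$ as a power of the linking number}
In this section, $a_1$ and $a_2=-a_1$ are the only non-zero labels. Both are then
prime to $N$.

\subsection{The degree formula}
Fix a basis of the free group $\pi_1U$ and use it to orient $\U=G^g$. Let $D$ be
the $g\times g$ integer matrix that expresses the classes of
\[
x_1,\;y_1,\;x_3,\;x_4,\;\ldots,\;x_g
\]
in the corresponding basis of $H_1(U;\Z)$.

\begin{proposition}\label{P:degree}
One has
\[
\langle\,\w\W,\w\U\,\rangle_{\w R}=\pm(\det D)^{N-1}\prod_{j=3}^n\chi(C_j),
\]
with a sign that is independent of the epimorphism of $\pi_1\Sigma$ onto the free
group.
\end{proposition}

\begin{proof}
Consider the map $R\to(G\times G)^{g-1}$ that forgets $(X_2,Y_2)$. By the last
assertion of Lemma \ref{L:weyl}, the preimage of $\prod_{j\ne2}P_j$ is exactly
$\W$. The map is a submersion along $\W$, because the commutator map is a
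submersion at the irreducible pair $(X_2,Y_2)$. Let $\Phi$ be its restriction to
$\U$. Perturb $\Phi$ equivariantly near $\W\cap\U$, where the action is free, to
make it transverse to $\prod_{j\ne2}P_j$. The number we want is the signed number
of orbits in the preimage of this submanifold.

Fix a point $\rho\in P_1$. Since $P_1$ is a single free orbit, each of the orbits
being counted contains exactly one point lying over $\rho$. At that point the
perturbed map is transverse to $\{\rho\}\times P_3\times\ldots\times P_g$. Our
number is therefore, up to a fixed sign, the ordinary intersection number of the
map $\Phi:G^g\to(G\times G)^{g-1}$ with this cycle.

By Lemma \ref{L:zero}, we may replace each $P_j$ with $j\ge3$ by $\pm\chi(C_j)$
copies of $\{1\}\times G$. Note that $\chi(C_j)=1$ for $j>n$. What remains is the
degree of the map $G^g\to G^g$ given by the words $x_1,y_1,x_3,\ldots,x_g$.
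According to \cite{GR}, the degree of such a map is the determinant of the matrix
of exponent sums raised to the rank of $G$, that is, $(\det D)^{N-1}$. None of the
signs above involves the epimorphism.
\end{proof}

\subsection{The Hopf link}
The sign in Theorem 1 will be read off the following example.

\begin{lemma}\label{L:hopf}
Let $L$ be the closure of the $n$-strand braid $\sigma_1^2$, that is, the split
union of the right-handed Hopf link $\ell_1\cup\ell_2$ and an unlink. Then
$h_{N,a}(L)=(-1)^{N-1}(N!)^{n-2}$.
\end{lemma}

\begin{proof}
Let $\ep=(\omega^{a_1},\omega^{-a_1},1,\ldots,1)$ and $f=\ep\sigma_1^2$.
Trivialize $TG$ by right translations. At a fixed point $X$ of $f$, with
$T=T_XQ_n$, we have a complex
\begin{equation}\label{E:complex}
0\longrightarrow\g\longrightarrow T\xrightarrow{\;df-1\;}T
\xrightarrow{\;d\mu\;}\g\longrightarrow0,
\end{equation}
whose first map is infinitesimal conjugation. Use the coordinates
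$(\xi,\eta-\xi)$ for $(\xi,\eta)\in T\oplus T$. The tangent space of $\w H_n$
becomes $T/\g\oplus\ker d\mu$. That of $\w\Delta_n$ is the first summand, and that
of $\w\Gamma_{\ep\sigma}$ is the graph of $df-1:T/\g\to\ker d\mu$.

Thus the intersection is transverse exactly when \eqref{E:complex} is exact. In
that case, define the sign of the complex to be the sign of this isomorphism, with
source and target oriented by the base--fiber rule. It differs from the
intersection sign by a factor that comes from reordering and negating summands.
Since $\dim T$ is even, this factor depends only on the parity of $\dim\g$, and it
is $+1$ when $\dim\g$ is even.

First let $n=2$. The fixed points are the solutions of
$X_2^{-1}X_1X_2=\omega^{-a_1}X_1$, and they form one orbit. We enlarge $T$ to
$T_X(G^2)=\g^2$ in \eqref{E:complex}. The quotient of the new complex by the old
one is $df-1:\nu\to\nu$, where $\nu$ is the normal space of $Q_2$ and has even
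dimension $2(N-1)$. The action of $df$ on $\nu$ is induced by multiplying
conjugacy classes near $C_*$ by $\omega^{\pm a_1}$. It has finite order, and it
has no fixed vector because $C_*$ is an isolated fixed class. Hence
$\det(df-1)>0$ on $\nu$, and the enlargement changes neither exactness nor the
sign.

The maps of the enlarged complex are matrices of Laurent polynomials in the
commuting operators $s=\Ad X_1$ and $t=\Ad X_2$. These polynomials are independent
of $N$ and $a$. The first map is $(1-s,1-t)$, the last one is $(1,s)$, and the
first row of $df-1$ is $t^{-1}(1-t,\,s-1)$. The matrices $X_1^iX_2^j$ with
$(i,j)\ne0$ in $(\Z/N)^2$ form a joint eigenbasis of $\g\otimes\C$. In this basis,
every pair $(s,t)\ne(1,1)$ of $N$-th roots of unity occurs once. For each such
pair the three maps are non-zero, so the complex is exact.

Now split the complex according to the real irreducible summands of $\g$. A
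two-dimensional summand gives a complex of complex vector spaces, which does not
affect the sign. If $N$ is odd there are no other summands and $\dim\g$ is even,
so the intersection sign is $+1$. If $N$ is even, there remain the three summands
with $s,t=\pm1$, and they form the complex for $N=2$. The dimension of $\g$ is odd
in both cases, so the intersection sign is the same as for $N=2$. That sign is
$-1$ by \cite[Theorem 1]{BHe}.

For $n>2$, the conjugacy classes of fixed points form a copy of $Q_{n-2}$. The
kernel and the cokernel of $df-1:T/\g\to\ker d\mu$ are both identified with the
tangent space of $Q_{n-2}$. The isomorphism induced on the remaining directions is
the one just studied. So the intersection is clean, and its excess bundle is
$TQ_{n-2}$. This bundle has even rank, hence the intersection number is
$(-1)^{N-1}\chi(Q_{n-2})$.
\end{proof}

\subsection{The sign}
We now prove the first half of Theorem 1.

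\begin{proposition}\label{P:two}
If $L\subset S^3$ then $h_{N,a}(L)=(N!)^{n-2}(-\lk(\ell_1,\ell_2))^{N-1}$.
\end{proposition}

\begin{proof}
Fix $\bar\sigma$ and $\ep$, and use the splitting of Section \ref{S:compare}. The
kernel of $H_1(\Sigma;\Z)\to H_1(W;\Z)$ is spanned by the classes
$u_i-u_{\bar\sigma(i)}$. It follows that $x_1,\ldots,x_k$ lie in the span of
$u_1,\ldots,u_k$ in $H_1(\Sigma;\Z)$. They generate a direct summand of rank $k$,
so they form a basis of this span. Their images thus form a basis of $H_1(U;\Z)$
that does not depend on $\sigma$.

Up to a fixed sign, $\det D$ is the coefficient of $x_2$ in the expansion of $y_1$
in this basis, which is $\lk(\ell_1,\ell_2)$. Propositions \ref{P:compare} and
\ref{P:degree} now give
\[
h_{N,a}(L)=\kappa\,(N!)^{n-2}\lk(\ell_1,\ell_2)^{N-1},
\]
with the same $\kappa=\pm1$ for all braids with the chosen permutation.

One of these braids closes up to the labeled link of Lemma \ref{L:hopf}. Indeed,
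starting from $\sigma_1^2$, Markov moves allow us to add a strand to any chosen
component and to conjugate the permutation at will. Therefore
$\kappa=(-1)^{N-1}$.
\end{proof}


\section{The vanishing theorem}
The remaining cases of Theorems 1 and 2 follow from a statement that does not
involve the handlebody $U$.

\begin{theorem}\label{T:null}
If at least three labels are non-zero then $[\w\W]=0$ in $H_*(\w R;\Q)$.
\end{theorem}

We will give two arguments. The following arithmetic lemma shows that one of them
always applies.

\subsection{A lemma about labels}
Denote by $\{x\}$ the fractional part of $x$, and by $m_j$ the order of $a_j$ in
$\Z/N$. Call a non-zero label $a_j$ \emph{tight} if there is an integer $r$ such
that
\begin{equation}\label{E:tight}
\Big\{\frac{ra_j}{N}\Big\}=1-\frac1{m_j}\qquad\text{and}\qquad
\sum_{i\ne j}\Big\{\frac{ra_i}{N}\Big\}=\frac1{m_j}.
\end{equation}

\begin{lemma}\label{L:labels}
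Suppose that at least three labels are non-zero and that all non-zero labels are
tight. Then there is a set $I$ of at least two indices such that $a_j\ne0$ for all
$j\in I$ and $\sum_{j\in I}a_j$ is prime to $N$.
\end{lemma}

\begin{proof}
We will divide the non-zero labels into pairs $(a,-a)$ whose orders are pairwise
coprime. Suppose that some pairs have already been set aside, each of order prime
to the orders of all labels outside of that pair. Among the remaining non-zero
labels, choose one, $a_j$, of the largest order $m$. Let $r$ be as in
\eqref{E:tight}.

A pair that was set aside contributes $0$ or $1$ to the sum in \eqref{E:tight}, so
it contributes $0$. Any remaining label $a_i$ contributes either $0$ or at least
$1/m_i\ge1/m$. Hence there is exactly one $i\ne j$ with $ra_i\ne0$, and for this
$i$ we have $m_i=m$. Since $ra_j$ has order $m$, the integer $r$ is prime to $m$.
All labels other than $a_i$ and $a_j$ are killed by $r$, so their orders are prime
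to $m$. The labels add up to zero, so $a_i+a_j$ is killed by both $r$ and $m$.
Thus $a_i+a_j=0$, and the induction continues.

In the end there are at least two pairs. The product of their orders is $N$,
because the labels generate $\Z/N$. Form $I$ by taking one index from each pair.
\end{proof}

\subsection{The coprime case}

\begin{proposition}\label{P:coprime}
If there is a set $I$ as in Lemma \ref{L:labels} then $[\w\W]=0$.
\end{proposition}

\begin{proof}
Let $p=|I|$ and $c=\sum_{j\in I}a_j$. Let $R'\subset G^{2p}$ be given by the
equation $\prod_{j\in I}[X_j,Y_j]=\omega^c$, and let
$\W'=\prod_{j\in I}P_j\subset R'$. Since $c$ is prime to $N$, the set $R'$ has no
reducibles, and $\w R'$ is a closed orientable manifold. The closed manifold
\[
\Big(R'\times\prod_{j\notin I}P_j\Big)\Big/\bar G\;\subset\;\w R
\]
fibers over $\w R'$, and $\w\W$ is the preimage of $\w\W'$. By Poincar\'e duality,
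it is enough to prove that $[\w\W']=0$ in $H_*(\w R')$.

Let $\Sigma'$ be a closed surface of genus $p$. By Atiyah and Bott
\cite[Section 9]{AB}, the ring $H^*(\w R')$ is generated by the K\"unneth
components of the characteristic classes of the universal $\bar G$-bundle over
$\w R'\times\Sigma'$. The $\bar G$-representations parameterized by $\W'$ factor
through the fundamental group of a wedge of $p$ tori. So over
$\w\W'\times\Sigma'$ the universal bundle is pulled back by the map that collapses
$\Sigma'$ to this wedge. On the $j$-th torus, it comes from the tautological
equivariant bundle over $P_j\times T^2$. Therefore, the image of $H^*(\w R')$ in
$H^*(\w\W')$ lies in the subring generated by the images of the equivariant
cohomology rings $H^*_{\bar G}(P_j)$. We will show that this subring evaluates to
zero on $[\w\W']$.

The maps of Lemma \ref{L:weyl} combine into a map of non-zero degree
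\[
\mathcal Q\times\prod_{j\in I}S_j\longrightarrow\w\W',\qquad\text{where}\quad
\mathcal Q=\bar G\Big\backslash\prod_{j\in I}\big(\bar G/\bar S_j\big).
\]
The action of $\bar G$ here is free, because it is free on $\W'$. We have
\[
H^*_{\bar G}(\bar G/\bar S_j\times S_j)=H^*(B\bar S_j)\otimes H^*(S_j).
\]
So it suffices to show that all characteristic numbers of the principal
$\prod_j\bar S_j$-bundle $\bar G\backslash\bar G^{\,p}\to\mathcal Q$ vanish.

Let $\bar T\subset\bar G$ be the diagonal maximal torus. The torus $\bar T^p$ acts
on this bundle by right multiplication. A stabilizer of this action on
$\bar G\backslash\bar G^{\,p}$ embeds in $\bar T$, so every orbit has dimension at
least $(p-1)(N-1)$. The fibers of the bundle have dimension
\[
\sum_{j\in I}\Big(\frac N{m_j}-1\Big)\;\le\;p\,\Big(\frac N2-1\Big)\;<\;
(p-1)(N-1),
\]
since $m_j\ge2$ and $p\ge2$. Thus $\bar T^p$ has no fixed points on $\mathcal Q$.
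By the localization theorem \cite{AB2}, the characteristic numbers of an
equivariant bundle vanish when the torus acts on the base without fixed points.
\end{proof}

\subsection{Gluing bundles}\label{S:glue}
For the second argument, we view $\w R$ as a moduli space of holomorphic bundles.
A unitary connection $\nabla$ over a closed Riemann surface defines a holomorphic
structure. If $F$ is a holomorphic subbundle and $\Pi$ is the orthogonal
projection onto $F$, the Chern--Weil formula reads
\begin{equation}\label{E:CW}
2\pi\deg F=\int\tr\big(\Pi\,\sqrt{-1}\,\Omega_\nabla\big)\;-\;
\|\dbar_\nabla\Pi\|^2_{L^2},
\end{equation}
where $\Omega_\nabla$ is the curvature. The norm here is conformally invariant.
In particular, a projectively flat connection, meaning one with scalar curvature
form, defines a semistable bundle. We will use the following results.

\begin{enumerate}
\item[(a)] A stable bundle of rank $N$ with trivial determinant comes from a
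unique point of $\w R$, and this point depends continuously on the bundle
\cite{NS,Don}.
\item[(b)] In a holomorphic family of bundles, the parameters of the non-stable
bundles form a closed analytic subset \cite{NS}.
\item[(c)] An endomorphism $\Pi$ of Sobolev class $W^{1,2}$ with
$\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\,\dbar_\nabla\Pi=0$ agrees almost everywhere with
the projection onto a holomorphic subbundle. This is the one-dimensional case of
the regularity theorem of Uhlenbeck and Yau \cite{UY}.
\end{enumerate}

Lift the labels to integers $a_1,\ldots,a_g$ with sum zero. Fix an elliptic curve
$\T$ with a flat metric, a point $o\in\T$, and standard loops $x,y$ based at $o$.
Fix a unitary connection $\theta$ on a line bundle of degree one, with trivial
holonomy along $x$ and $y$.

Let $\B_j$ be the space of isomorphism classes of rank $N$ unitary connections
over $\T$ that are framed at $o$ and have determinant isomorphic to
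$\theta^{a_j}$. We give it the quotient $C^\infty$ topology. The group $\bar G$
acts on $\B_j$ by changing the framing. With a suitable orientation convention,
holonomy along $x$ and $y$ identifies the projectively flat connections in $\B_j$
with the solutions of $[X,Y]=\omega^{a_j}$ in $G^2$. Thus $P_j\subset\B_j$.

Let $D_t\subset\T$ be the disk of small radius $t$ about $o$. Present $\Sigma$ as
the union of a $g$-holed sphere and $g$ copies of $\T-D_{t/2}$. Define a map
$\phi_t$ from $\Sigma$ to the wedge of $g$ copies of $(\T,o)$ as follows. It is the
identity on each copy of $\T-D_t$. It takes each annulus $D_t-D_{t/2}$ onto $D_t$
by a smooth monotone radial map that is constant near the inner circle. It takes
the holed sphere to $o$. We arrange that $x_j,y_j$ are sent to the loops $x,y$ in
the $j$-th torus. Give $\Sigma$ any complex structure that extends those of the
copies of $\T-D_t$.

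Given $\nabla_j\in\B_j$ for $j=1,\ldots,g$, identify the fibers at $o$ by means of
the framings and pull back by $\phi_t$. The result is a connection of degree zero
over $\Sigma$. Its determinant is a fixed connection $\Theta$ with trivial
holonomy along all $x_j$ and $y_j$. Tensor it with the $N$-th root of
$\Theta^{-1}$ that has trivial holonomy along these loops, and call the result
$\#_t(\nabla_1,\ldots,\nabla_g)$.

This connection has trivial determinant. Its isomorphism class depends
continuously on the $\nabla_j$ and is invariant under the diagonal action of
$\bar G$. If $\nabla_j=(X_j,Y_j)\in P_j$ for all $j$, it is the flat connection
with holonomy $(X_1,Y_1,\ldots,X_g,Y_g)\in\W$.

\begin{lemma}\label{L:glue}
Let $\mathcal K_j\subset\B_j$ be compact. Suppose that, for every connection in
$\mathcal K_j$, all holomorphic subbundles of rank $r$ have degree at most
$\delta_j(r)$. Suppose also that $\sum_j\delta_j(r)<0$ for $0<r<N$. Then, for all
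sufficiently small $t$, the connection $\#_t(\nabla_1,\ldots,\nabla_g)$ defines a
stable bundle whenever $\nabla_j\in\mathcal K_j$ for all $j$.
\end{lemma}

\begin{proof}
Tensoring with a line bundle does not affect stability, so we work with the pulled
back connections. If the lemma fails, there are $t_i\to0$, connections
$\nabla^i_j\in\mathcal K_j$, and holomorphic subbundles $F^i$ over $\Sigma$ of
non-negative degree. Passing to a subsequence, we may assume that the $F^i$ have
the same rank $r$, with $0<r<N$. We may also assume that, after gauge
transformations, $\nabla^i_j$ converges in $C^\infty$ to some
$\nabla_j\in\mathcal K_j$.

Apply \eqref{E:CW} to the projections $\Pi^i$ onto $F^i$. The curvature integral
is bounded. The part of it coming from outside the $g$ copies of $\T-D_{t_i}$ is
$O(t_i^2)$, because there we are integrating the pull-back of a bounded form on
$D_{t_i}$ by a monotone map. Since $\deg F^i\ge0$, the norms
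$\|\dbar\,\Pi^i\|_{L^2}$ are bounded. As $\Pi^i$ is Hermitian, this bounds its
full covariant derivative.

Therefore, on the $j$-th torus, a subsequence of $\Pi^i$ converges weakly in
$W^{1,2}_{\rm loc}(\T-o)$ and almost everywhere. The limit $\Pi_j$ is an
orthogonal projection of rank $r$ with $(1-\Pi_j)\,\dbar_{\nabla_j}\Pi_j=0$. It is
bounded and its derivative is square integrable on $\T-o$. A point has zero
capacity, so $\Pi_j\in W^{1,2}(\T)$. By (c), it is the projection onto a
holomorphic subbundle $F_j$ for $\nabla_j$.

The curvature integrals converge by dominated convergence, and the $L^2$ norm is
weakly lower semicontinuous. Hence \eqref{E:CW} gives
\[
0\;\le\;\limsup_i\,\deg F^i\;\le\;\sum_j\deg F_j\;\le\;\sum_j\delta_j(r)\;<\;0,
\]
a contradiction.
\end{proof}

\subsection{The homotopy}

\begin{proposition}\label{P:slack}
If some non-zero label is not tight then $[\w\W]=0$.
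\end{proposition}

\begin{proof}
To simplify notation, let this label be $a_1$. Write $m=m_1\ge2$, $d=N/m$ and
$a_1=db$, so that $b$ is prime to $m$. We will homotope a cycle representing a
non-zero multiple of $[\w\W]$ to one that factors through a manifold of smaller
dimension.

Choose integers $m'$ and $b'$ with $0<m'<m$ and $b'm-bm'=1$. Let $V=V'\oplus V''$
be a Hermitian bundle over $\T$ of rank $m$ and degree $b$, where $V'$ has rank
$m'$ and degree $b'$. Frame $V$ at $o$ compatibly with the splitting. Let
$\nabla^0$ be a direct sum of projectively flat connections on $V'$ and $V''$, and
let $\nabla^1$ be a projectively flat connection on $V$. After adding scalar
$1$-forms, we may assume that both induce the connection $\theta^b$ on $\det V$.

The connection $\nabla^1$ is stable, because it is semistable and $b$ is prime to
$m$. Consider the family of holomorphic structures
$\dbar_{\nabla^0}+z\,(\dbar_{\nabla^1}-\dbar_{\nabla^0})$ with $z\in\C$. By (b),
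the values of $z$ at which it is not stable form a closed discrete set. Choose a
path from $0$ to $1$ that avoids this set except at its initial point. We obtain a
path of unitary connections $\nabla^s$, $0\le s\le1$, all with determinant
$\theta^b$, such that $\nabla^s$ is stable for $s>0$.

Use the holonomy of $\nabla^1$ as the pair $(A,B)$ of Section \ref{S:pairs} for
$P_1$, and keep the notation introduced there. For $\beta\in S$, let $\lambda_i$
be the framed flat line bundle with holonomy $(\alpha_i,\beta_i)$. Define
\[
\xi_s(\beta)=\big(\nabla^s\otimes\lambda_1\big)\oplus
\big(\nabla^1\otimes\lambda_2\big)\oplus\ldots\oplus
\big(\nabla^1\otimes\lambda_d\big).
\]
Since $(\lambda_1\otimes\cdots\otimes\lambda_d)^m$ is trivial, this is a continuous
family in $\B_1$. We have $\xi_1(\beta)=(X_0,Y_\beta)$. Every $\xi_s(\beta)$ is
fixed by $\bar S$. The connection $\xi_0(\beta)$ has $d+1$ summands, so it is
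fixed by a torus $\bar S'\supset\bar S$ of dimension $d$, the same for all
$\beta$.

Next we bound the degree of a holomorphic subbundle $F$ of rank $r$ for
$\xi_s(\beta)$. The direct sum decomposition filters $F$ by subsheaves of the
summands, and all the summands are semistable. They have slope at most $b/m$,
except for $V'\otimes\lambda_1$ when $s=0$. The latter has rank $m'$ and slope
$b/m+1/(mm')$. Hence $\deg F\le rb/m+1/m$, and we may take
\[
\delta_1(r)=\Big\lfloor\frac{ra_1}N+\frac1m\Big\rfloor .
\]
For $j\ge2$, the bundles in $P_j$ are semistable, and we take
$\delta_j(r)=\lfloor ra_j/N\rfloor$.

Let $0<r<N$. The integer $\sum_j\lfloor ra_j/N\rfloor=-\sum_j\{ra_j/N\}$ is
negative, because the labels generate $\Z/N$. The sum $\sum_j\delta_j(r)$ equals
this integer unless $\{ra_1/N\}=1-1/m$, in which case it is larger by one. So it
can fail to be negative only if $\{ra_1/N\}=1-1/m$ and $\sum_j\{ra_j/N\}=1$. This
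is condition \eqref{E:tight}, which we have excluded. Thus Lemma \ref{L:glue}
applies to $\mathcal K_1=\{\xi_s(\beta)\mid 0\le s\le1,\ \beta\in S\}$ and
$\mathcal K_j=P_j$ for $j\ge2$. Fix a sufficiently small $t$.

Let $P=P_2\times\ldots\times P_g$. The labels $a_2,\ldots,a_g$ generate $\Z/N$, so
$\bar G$ acts freely on $P$. By (a), sending $(\beta,\rho)$ to the stable bundle
$\#_t(\xi_s(\beta),\rho)$ defines a homotopy
\[
\Xi_s:\;S\times(P/\bar S)\longrightarrow\w R,\qquad 0\le s\le 1.
\]
Its domain is the closed orientable manifold
$(\bar G/\bar S\times S\times P)/\bar G$. The map $\Xi_1$ is induced by
$q\times\mathrm{id}_P$, so it maps this manifold to $\w\W$ with non-zero degree by
Lemma \ref{L:weyl}. The map $\Xi_0$ factors through the manifold
$S\times(P/\bar S')$, whose dimension is smaller by one. Therefore a non-zero
multiple of $[\w\W]$ vanishes.
\end{proof}

\subsection{Proofs of Theorems 1 and 2}
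Suppose that at least three labels are non-zero. If one of them is not tight then
Proposition \ref{P:slack} applies. Otherwise, Lemma \ref{L:labels} shows that
Proposition \ref{P:coprime} applies. This proves Theorem \ref{T:null}. It follows
that $h(M,L)=0$. For links in $S^3$, Proposition \ref{P:compare} then gives
$h_{N,a}(L)=0$. Together with Proposition \ref{P:two}, this proves Theorem 1.

It remains to prove Theorem 2 when $a_1$ and $a_2$ are the only non-zero labels.
By Proposition \ref{P:degree}, we only need to identify $|\det D|$. It is the order
of the quotient of $H_1(U;\Z)$ by the classes $x_1,y_1,x_3,\ldots,x_g$. Dividing by
the $x_j$ with $j>n$ gives $H_1(M-L;\Z)$. Dividing further by the meridians
$x_1,x_3,\ldots,x_n$ gives $H_1(M-\ell_2;\Z)$, in which $y_1$ represents
$\pm[\ell_1]$. Thus $|\det D|=|H_1(M-\ell_2;\Z)/[\ell_1]|$, and the proof is
complete. \qed


\begin{thebibliography}{99}

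\bibitem{AB} M.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{AB2} M.~Atiyah, R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BC} L.~B\'enard, A.~Conway, \emph{A multivariable Casson--Lin type
invariant}, Ann. Inst. Fourier \textbf{70} (2020), 1029--1084.

\bibitem{BH} H.~Boden, E.~Harper, \emph{The $SU(N)$ Casson--Lin invariants for
links}, Pacific J. Math. \textbf{285} (2016), 257--282.

\bibitem{BHe} H.~Boden, C.~Herald, \emph{The $SU(2)$ Casson--Lin invariant of the
Hopf link}, Pacific J. Math. \textbf{285} (2016), 283--288.

\bibitem{DS} A.~Daemi, C.~Scaduto, \emph{Unoriented skein exact triangles in
equivariant singular instanton Floer theory}, arXiv:2409.16390.

\bibitem{Don} S.~Donaldson, \emph{A new proof of a theorem of Narasimhan and
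Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

\bibitem{FM} R.~Friedman, J.~Morgan, \emph{Holomorphic principal bundles over
elliptic curves II: The parabolic construction}, J. Differential Geom.
\textbf{56} (2000), 301--379.

\bibitem{FN} C.~Frohman, A.~Nicas, \emph{An intersection homology invariant for
knots in a rational homology $3$-sphere}, Topology \textbf{33} (1994), 123--158.

\bibitem{GR} M.~Gerstenhaber, O.~Rothaus, \emph{The solution of sets of equations
in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

\bibitem{HS1} E.~Harper, N.~Saveliev, \emph{A Casson--Lin type invariant for
links}, Pacific J. Math. \textbf{248} (2010), 139--154.

\bibitem{HS2} E.~Harper, N.~Saveliev, \emph{Instanton Floer homology for
two-component links}, J. Knot Theory Ramifications \textbf{21} (2012);
arXiv:1001.4065.

\bibitem{KM} P.~Kronheimer, T.~Mrowka, \emph{Knot homology groups from
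instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem{Lin} X.-S.~Lin, \emph{A knot invariant via representation spaces},
J. Differential Geom. \textbf{35} (1992), 337--357.

\bibitem{LS} Z.~Liu, N.~Saveliev, \emph{The B\'enard--Conway invariant of
two-component links}, Pacific J. Math. \textbf{341} (2026), no.~2;
arXiv:2408.16161.

\bibitem{NS} M.~S.~Narasimhan, C.~S.~Seshadri, \emph{Stable and unitary vector
bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965),
540--567.

\bibitem{UY} K.~Uhlenbeck, S.-T.~Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
Math. \textbf{39} (1986), S257--S293.

\end{thebibliography}

\end{document}
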